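\documentclass[aps,prx,onecolumn,notitlepage,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Completely chiral butterfly velocities in a time-independent Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local Hamiltonians can spread operators faster in one direction than in the other. In the known one-dimensional examples both operator fronts are still ballistic, and complete chirality has been thought to require an anomalous evolution or a diverging range. We show that it requires neither. We construct a time-independent, aperiodic spin-$1/2$ chain with bounded nearest-neighbor couplings whose left butterfly velocity is exactly zero and whose right butterfly velocity is given by an explicit series, $v_{B,r}\approx0.6$. Every operator spreads at most a distance $\sqrt t\,\log^6t$ to the left, while the right front of a single Pauli operator moves ballistically and carries all of its weight. The chain maps to free fermions, and it is as chiral as such a chain can be up to logarithms: a ballistic right front forces a left light cone of width at least of order $\sqrt t$. Arbitrary nearest-neighbor interactions of strength $g$ raise the left velocity by at most a power of $g$. All results are proved analytically.
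\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum system approaches local equilibrium by moving information into degrees of freedom that local probes cannot see. In the Heisenberg picture this appears as the growth of a local operator $O$ into an extended one, $O(t)=e^{iHt}Oe^{-iHt}$. In one dimension $O(t)$ is bounded by two fronts, whose speeds are the butterfly velocities $v_{B,l}$ and $v_{B,r}$. They can be measured through the endpoints of the Pauli strings in $O(t)$~\cite{NVH,vK} or through out-of-time-ordered commutators (OTOCs)~\cite{KHN}, and they obey the Lieb--Robinson bound~\cite{LR}. This paper asks how different the two speeds can be when $H$ is local and time independent.

Stahl, Khemani and Huse~\cite{SKH} found a three-site Hamiltonian for which operator weights give, numerically, $v_{B,r}\approx1.0$ and $v_{B,l}\approx0.8$. They also constructed staircase circuits that become completely chiral as the staircase length diverges. They suggested that locality limits the asymmetry, and asked for the most asymmetric Hamiltonian of a given range. Liu \emph{et al.}~\cite{Liu} obtained asymmetric light cones from anyonic statistics. Zhang and Khemani~\cite{ZK} showed that two-site terms suffice, with exact speeds in a free-fermion family and a numerical ratio of about $2.3$ in a nonintegrable one. In these Hamiltonians both fronts are ballistic. Complete chirality, meaning that one speed vanishes and the other does not, has been regarded as anomalous for Hamiltonians in one dimension~\cite{ZK}. The reason is that Hamiltonian evolution carries no net flow of quantum information across a cut~\cite{GNVW,Po,RWW}.

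That constraint fixes how much information moves each way, but not how far it goes. A thin stream that travels far to the right can be balanced by a dense one that barely moves to the left. Our main result realizes this at the smallest possible range and local dimension. In Section~\ref{sec:ham} we give a nearest-neighbor spin-$1/2$ Hamiltonian with
\begin{equation}
v_{B,l}=0,\qquad 0.599<v_{B,r}<0.6,
\end{equation}
according to both infinite-temperature diagnostics used in Ref.~\cite{SKH}. The ratio of speeds is therefore infinite already at range two. In Section~\ref{sec:limits} we show that the remaining leftward spreading, which has exponent $1/2$, cannot be reduced in any free-fermion chain. We also show that the left speed stays small when interactions are added.

The construction combines several known ideas. As in the random dimer model~\cite{DWP,JSS}, the chain is transparent at one energy. As in chiral quantum optics~\cite{Ramos,Mirza}, extra modes are attached so that they couple to one direction of motion only. As in chains with weak links~\cite{NRH,Baldwin}, a broad distribution of delays destroys ballistic motion. The new point is that the three can be arranged so that the divergent delay affects only one direction, while no other energy offers a ballistic way around it.

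\section{A nearest-neighbor Hamiltonian with completely chiral spreading}
\label{sec:ham}

We start from the critical transverse-field Ising chain, which has one right-moving and one left-moving Majorana mode, and add two ingredients. The first is a \emph{trap}: a junction that is invisible to slowly varying right-movers but holds left-movers of frequency below $1/\mu$ for a time of order $\mu$. The second is a \emph{filter}: a stretch with couplings of order $1/M$, which passes frequencies below $1/M$ and reflects higher ones. We use traps and filters of all strengths, with a finite mean filter delay and an infinite mean trap delay.

\subsection{Choice of model}

Divide the chain into consecutive blocks labeled by $j\in\mathbb Z$. For $j\neq0$ write $j=2^{\nu_j}(2b+1)$ with $b\in\mathbb Z$, and let $\kappa_j=2^{\nu_j}+(b\bmod 2^{\nu_j})$. Put $\nu_0=0$ and $\kappa_0=1$. Block $j$ contains $\nu_j+2$ spins and carries two ``masses''
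\begin{equation}
\mu_j=2^{\kappa_j},\qquad M_j=M(\nu_j),\qquad
M(\nu)=\begin{cases}1,&\nu\le16,\\ 2^\nu/\nu^4,&\nu>16.\end{cases}
\end{equation}
Number the spins so that block $0$ starts at $i=0$. The Hamiltonian is
\begin{equation}
H=-\sum_i\left(h_i\sigma^z_i+J_i\sigma^x_i\sigma^x_{i+1}-K_i\sigma^y_i\sigma^x_{i+1}\right).
\label{eq:H}
\end{equation}
For every spin of block $j$ except the last, $h_i=J_i=1/(4M_j)$ and $K_i=0$. For the last spin,
\begin{equation}
h_i=\frac1{2\sqrt{M_j\mu_j}},\qquad J_i=\frac1{2\sqrt{\mu_jM_{j+1}}},\qquad K_i=\frac1{4\sqrt{M_jM_{j+1}}}.
\end{equation}
All couplings are at most $1/2$. We keep the blocks $|j|\le N$, with open ends. Positive constants $C,c$ may change from line to line and never depend on $N$. Statements about $t\to\infty$ are made with $N\to\infty$ first.

We need three properties of these sequences.
\begin{itemize}
\item[(P1)] Any $2^{\nu+1}$ consecutive blocks include one with $\nu_j=\nu$.
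\item[(P2)] For $2^a\le k<2^{a+1}$, there is an arithmetic progression of blocks, of step $2^{2a+1}\le2k^2$, on which $\mu_j=2^k$ and $\nu_j=a$.
\item[(P3)] Averaged over $1\le j\le j_{\max}$ or $-j_{\max}\le j\le-1$, with $j_{\max}\to\infty$, the block length $\nu_j+2$ has mean $3$, and $(2\nu_j+3)M_j$ has mean
\begin{equation}
\bar m=\sum_{\nu\ge0}2^{-\nu-1}(2\nu+3)M(\nu).
\end{equation}
\end{itemize}
The first two follow from the definitions. The third follows by dominated convergence, because the fraction of blocks with $\nu_j=\nu$ is at most $2^{-\nu}$ and tends to $2^{-\nu-1}$. Since $5<\bar m<5+\sum_{\nu>16}(\nu^{-3}+\frac32\nu^{-4})<5.003$, the speed
\begin{equation}
v=3/\bar m
\end{equation}
lies between $0.599$ and $0.6$.

\begin{theorem}\label{thm:main}
Let $O$ and $O'$ have operator norm at most one, and let $d\ge1$.

(a) Suppose $O$ acts on spins $\ge i+d$ and $O'$ on spins $\le i$. Then, uniformly in $i$, for $t\ge2$,
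\begin{equation}
\|[O(t),O']\|\le Ct^3\exp\left(-\frac{c\,d}{\sqrt t\,\log^{9/2}t}\right).
\label{eq:left}
\end{equation}
Also $\|[O(t),O']\|\le C_we^{-c_w(d-wt)}$ for every $w>0$ and all $t\ge0$.

(b) Fix a spin $i_0$ and a speed $w>v$. If $O$ acts on spins $\le i_0$ and $O'$ on spins $\ge i_0+d$, then $\|[O(t),O']\|\le Ce^{-c(d-wt)}$ for all $t\geq0$, with constants depending on $i_0$ and $w$.

(c) Let $O=\sigma^x_{i_0}$ or $\sigma^y_{i_0}$, and let $0<\epsilon<w\le v$. There are Hermitian unitaries $W_t$, acting on $I_t=\{i:|i-wt|\le\epsilon t\}$, such that $\|O(t)W_t+W_tO(t)\|\to0$ as $t\to\infty$.
\end{theorem}

Parts (a) and (b) confine $O(t)$ to $[0,vt]$ up to $o(t)$, and part (c) says that it fills this interval. We prove them in the next three subsections.

\subsection{Majorana dynamics and flux}

Let $\gamma_{2i-1}=(\prod_{l<i}\sigma^z_l)\sigma^x_i$ and $\gamma_{2i}=(\prod_{l<i}\sigma^z_l)\sigma^y_i$. We call the Majorana labels $x,y$ \emph{sites}. Then $H=-\frac i2\sum_{x<y}A_{xy}\gamma_x\gamma_y$, where $A$ is real and antisymmetric, with
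\begin{equation}
A_{2i-1,2i}=-2h_i,\qquad A_{2i,2i+1}=-2J_i,\qquad A_{2i-1,2i+1}=-2K_i .
\end{equation}
Its row sums give $\|A\|\le2$. For a real vector $f$, the operator $\gamma(f)=\sum_xf_x\gamma_x$ has norm $\|f\|$ and evolves into $\gamma(U(t)f)$, where $U(t)=e^{tA}$.

Commutators are controlled by $U(t)$, as in Ref.~\cite{HSS}. If $O$ acts on spins $\le i$ and $O'$ on spins $\ge i+d$, both with norm at most one, then for all real $t$
\begin{equation}
\|[O(t),O']\|\le2\sum_{x\le2i}\ \sum_{y\ge2(i+d)-1}|U_{yx}(t)|.
\label{eq:reduce}
\end{equation}
To see this, apply the commuting contractions $Y\mapsto\frac12(Y+\gamma_xY\gamma_x)$, $x\le2i$, to $O'(-t)$. The result commutes with each such $\gamma_x$, and hence with $O$. It differs from $O'(-t)$ by at most $\frac12\sum_{x\le2i}\|[\gamma_x(t),O']\|$. Equation~\eqref{eq:reduce} follows because $\gamma_y$ commutes with $O'$ for $y\le2(i+d)-2$. For leftward spreading we use $\|[O'(t),O]\|=\|[O(-t),O']\|$ and $U_{yx}(-t)=U_{xy}(t)$.

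Call the last site of block $j$ a \emph{trap}, of mass $\mu_j$, and its other $2\nu_j+3$ sites \emph{rail} sites, of mass $M_j$. Number the rail sites consecutively by $n$ and denote their masses by $m_n$. The bond from $n$ to $n+1$ is \emph{plain} inside a block, and carries a trap between blocks. Write $f=\sqrt{m_n}\,\psi_n$ on the rail and $f=\sqrt\mu\,u_n$ on a trap of mass $\mu$ on bond $n$. Set $u_n=0$ on plain bonds. The equation $\dot f=Af$ becomes
\begin{equation}
m_n\dot\psi_n=R_{n-1}-R_n,\qquad \mu\dot u_n=\psi_n-\psi_{n+1},\qquad R_n\equiv\tfrac12(\psi_n+\psi_{n+1})+u_n,
\label{eq:eom}
\end{equation}
where the second equation is imposed only at traps. Beyond the ends of the chain $\psi=u=0$. We think of $R_n$ as the right-moving amplitude on bond $n$. The left-moving amplitudes at the two ends of the bond are
\begin{equation}
L_n^-=\psi_n-R_n,\qquad L_n^+=\psi_{n+1}-R_n,\qquad\text{so that}\quad L_n^-+L_n^+=-2u_n .
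\end{equation}

Now fix a source site $y$ and a complex number $s$ with $\Re s=\eta\in(0,1]$. Let $f=(s-A)^{-1}\delta_y$, so $\|f\|\le1/\eta$. At every site other than $y$, Eq.~\eqref{eq:eom} holds with $d/dt$ replaced by $s$. Define the flux $\Phi$ to be $|R_n|^2-|L_n^-|^2$ on the cut just right of rail site $n$, and $|R_n|^2-|L_n^+|^2$ on the cut just left of rail site $n+1$. On a plain bond both expressions equal $\Re(\bar\psi_n\psi_{n+1})$. Across a rail site the flux drops by $2\Re[\bar\psi_n(R_{n-1}-R_n)]=2\eta m_n|\psi_n|^2$. Across a trap it drops by $|L_n^+|^2-|L_n^-|^2=2\eta\mu|u_n|^2$. It vanishes at both ends of the chain. Therefore $\Phi\ge0$ to the right of $y$, $\Phi\le0$ to the left, and
\begin{equation}
|\Phi|=2\eta\sum_{x\text{ beyond the cut}}|f_x|^2,
\label{eq:tail}
\end{equation}
where ``beyond'' means on the side away from $y$.

Say that an interval of sites not containing $y$ \emph{attenuates by} $\mathcal T$ if $|\Phi|$ at its far end is at most $\mathcal T$ times $|\Phi|$ at its near end. By Eq.~\eqref{eq:tail} every such interval attenuates by $1$, so the factors from disjoint intervals can be multiplied.

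\begin{lemma}\label{lem:att}
(i) A trap of mass $\mu$ to the left of $y$ attenuates by $1-8\eta\mu/|2+s\mu|^2$.

(ii) On either side of $y$, a run of $2r+1\ge3$ consecutive rail sites in one block, of mass $M$ each, attenuates by $(|s|M)^{1-2r}/(2\eta M)$. In particular, if $\eta\ge4^{-\nu}$ and $|s|M(\nu)\ge2$, a block with $\nu_j=\nu$ attenuates by $1/4$.
\end{lemma}

\begin{proof}
(i) The trap equation is $L^--L^+=s\mu u=-\frac12s\mu(L^-+L^+)$. Hence $L^-=BL^+$ with $B=(2-s\mu)/(2+s\mu)$. To the left of $y$ we have $|\Phi|=|L|^2-|R|^2$, and $R$ is the same on both sides of the trap. So the attenuation is $|B|^2=1-8\eta\mu/|2+s\mu|^2$.

(ii) Let $q=1/(|s|M)$ and let $\psi_{\max}$ be the largest $|\psi_n|$ in the run. Interior sites obey $2sM\psi_n=\psi_{n-1}-\psi_{n+1}$. By induction, $|\psi_n|\le q^l\psi_{\max}$ at distance at least $l$ from both ends of the run. On a bond next to the central site, therefore, $|\Phi|\le q^{2r-1}\psi_{\max}^2$, and the same bound holds at the far end. At the near end $|\Phi|\ge2\eta M\psi_{\max}^2$ by Eq.~\eqref{eq:tail}. For a whole block take $r=\nu+1$.
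\end{proof}

We return to real time by a contour integral, as in Refs.~\cite{DT,DLLY}. Integrate $e^{st}(s-A)^{-1}$ around the rectangle with corners $\eta\pm4i$ and $-4\pm4i$. On three of its sides $|s|\ge4$. Since $A$ has range two, the Neumann series bounds the $xy$ entry there by $2^{-|x-y|/2}$. Suppose that the sites strictly between $x$ and $y$ attenuate by $\mathcal T_{xy}$ for all $s$ on the remaining side. Then $|f_x|^2\le\mathcal T_{xy}/\eta^2$ by Eq.~\eqref{eq:tail}, and for $t\ge0$
\begin{equation}
|U_{xy}(t)|\le Ce^{\eta t}\left(\eta^{-1}\sqrt{\mathcal T_{xy}}+2^{-|x-y|/2}\right).
\label{eq:contour}
\end{equation}

\subsection{Vanishing left butterfly speed}

Fix a large integer $\nu$, and put $M=M(\nu)$ and $\eta=\nu^74^{-\nu}$. We claim that any $2^{\nu+1}$ consecutive blocks to the left of $y$ attenuate by $1/4$, for every $s$ with $\Re s=\eta$.

If $|s|M\ge2$, this follows from (P1) and Lemma~\ref{lem:att}(ii). If $|s|M<2$, consider the traps of mass $\mu=2^k$ with $k=\lfloor\log_2M\rfloor\le\nu$. For these $|2+s\mu|\le4$, so each attenuates by $1-\eta\mu/2\le e^{-\eta M/4}$. By (P2) there are at least $2^\nu/(2\nu^2)$ of them. Together they attenuate by
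\begin{equation}
\exp\left(-\frac{\eta M2^\nu}{8\nu^2}\right)=e^{-\nu/8}\le\frac14,
\end{equation}
which proves the claim.

To convert blocks into distance uniformly in position, we must allow for very long blocks. If $\nu_j\ge3\nu$, then $|s|M_j\ge\eta M_j\ge2$, so any three consecutive rail sites of block $j$ attenuate by $1/8$. An interval containing no such triple meets each block in at most $6\nu+2$ sites. If it has
\begin{equation}
\ell=(6\nu+2)(2^{\nu+1}+2)
\end{equation}
sites, it then contains $2^{\nu+1}$ whole blocks. Thus every interval of $\ell$ sites to the left of $y$ attenuates by $1/4$, and Eq.~\eqref{eq:contour} gives
\begin{equation}
|U_{xy}(t)|\le C\eta^{-1}e^{\eta t}\,2^{-(y-x)/\ell},\qquad x<y.
\label{eq:Uleft}
\end{equation}
The double sum in Eq.~\eqref{eq:reduce} costs a factor $C\ell^2$. For $O$ and $O'$ as in Theorem~\ref{thm:main}(a), and for every large $\nu$, we obtain
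\begin{equation}
\|[O(t),O']\|\le\Lambda e^{\eta t-\theta d},\qquad
\Lambda=C\,16^\nu,\quad\eta=\frac{\nu^7}{4^\nu},\quad\theta=\frac{c}{\nu2^\nu}.
\label{eq:family}
\end{equation}
The velocity $\eta/\theta=C\nu^82^{-\nu}$ can be made smaller than any $w>0$, which is the second statement of (a). For the first, take the smallest allowed $\nu$ with $\eta t\le1$. Then $\nu\le C\log t$ and $2^\nu\le C\sqrt t\log^{7/2}t$, and Eq.~\eqref{eq:left} follows.

\subsection{The right butterfly speed}

\emph{Nothing is faster than $v$.} Fix $0<\epsilon<1/10$, and let $Q=2^a$ with $a$ odd. A \emph{cell} is a set of blocks $lQ<j<(l+1)Q$, with $l\in\mathbb Z$. All cells have the same total rail mass $D$, and $D/Q\to\bar m$ as $a\to\infty$. By (P2), each cell contains a trap of mass $\mu_*=2^k$ with $k=2^{(a-1)/2}$. Fix $a$ so large that $D\ge(1-\epsilon)\bar mQ$ and $D/\mu_*\le\epsilon^2/4$. Now take $\eta=4^{-\nu}$, with $\nu$ large compared with everything fixed so far.

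Suppose first that $|s|M(\nu)<2$, so that $|s|$ is as small as we wish. Consider a cell to the right of $y$, and scale $f$ so that $\Phi=1$ at its left end. (If $\Phi=0$ there, nothing needs proving.) We claim that $\Phi$ drops across the cell by at least $2\eta D(1-2\epsilon)^2$.

We may assume that the drop is at most $2\eta D$. Then $\sum_x|f_x|^2\le D$ over the cell. At the trap of mass $\mu_*$ this gives $|u|\le\epsilon/2$, and $L^-=-(1-s\mu_*/2)u$ there. Next we follow $|L|$ through the cell. It is unchanged across plain bonds. Across each of the fewer than $Q$ traps it changes by at most $\sqrt{2\eta D}$. Across rail site $n$ it changes by at most $|s|m_n|\psi_n|$, and these changes sum to at most $|s|D$ by Cauchy--Schwarz. For large $\nu$, therefore, $|L|\le\epsilon$ throughout the cell. Since $|R|^2\ge\Phi\ge1-2\eta D$, we get $|\psi_n|\ge|R_n|-|L_n^-|\ge1-2\epsilon$ on every rail site, and the claim follows. Each cell thus attenuates by $\exp[-2\eta\bar mQ(1-5\epsilon)]$.

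If instead $|s|M(\nu)\ge2$, every $2^{\nu+1}$ blocks attenuate by $1/4$, which is a faster rate for large $\nu$. In both cases $p$ consecutive blocks to the right of $y$ attenuate by $C\exp[-2\eta\bar m(1-5\epsilon)p]$, with $C$ depending on $\epsilon$.

Let $y$ belong to a spin $i'\le i_0$ and $x$ to a spin $i''>i_0$. By (P3), at least $(1-\epsilon)(i''-i')/3-C$ whole blocks lie between them, where $C$ now also depends on $i_0$. Equation~\eqref{eq:contour} gives
\begin{equation}
|U_{xy}(t)|\le C\exp\left[\eta\left(t-(1-6\epsilon)\frac{i''-i'}{v}\right)\right].
\end{equation}
Inserting this in Eq.~\eqref{eq:reduce}, with $\epsilon$ small enough that $v/(1-6\epsilon)\le w$, proves (b).

\medskip
\emph{Broad packets move at $v$.} Let $X_n$ be the cumulative rail mass: $X_n-X_{n-1}=m_n$, and $X_n=0$ at the start of block $0$. By (P3), rail site $n$ belongs to a spin $i=vX_n+o(|X_n|)$. Let $F$ be a smooth real function with compact support and $\int F^2=1$. For $0\le\tau\le t$, let $\xi(\tau)$ be the vector that vanishes on traps and has rail entries $\sqrt{m_n/t}\,F((X_n-\tau)/t)$.

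\begin{lemma}\label{lem:packet}
As $t\to\infty$, $\|\xi(t)\|\to1$ and $\|U(t)\xi(0)-\xi(t)\|\le C_F(\log t)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\log_2t\rfloor$. Call the traps of mass $2^k$ in the progression (P2) \emph{resets}. They cut the chain into groups $\Gamma$ of at most $2k^2$ blocks, each ending in a reset. Let $D_\Gamma$ be the rail mass of a group. Only groups met by the packet will matter, and these have $|j|\le Ct$ and $\sum_\Gamma D_\Gamma\le Ct$. A group contains at most one block with $2^{\nu_j}\ge2k^2$. That block has rail mass at most $Ct/k^3$, and the others have total rail mass at most $Ck^4$. Hence $D_\Gamma\le Ct/k^3$. In particular $\|\xi(t)\|^2$ is a Riemann sum for $\int F^2$ with vanishing mesh.

We build an approximate solution $f(\tau)$ of Eq.~\eqref{eq:eom}. Put $R_n=F((X_n-\tau)/t)$. Starting from $L=0$ on the far left, define
\begin{equation}
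L_n^-=L_{n-1}^++R_{n-1}-R_n,\qquad L_n^+=\beta_nL_n^- .
\end{equation}
Here $\beta_n=0$ at resets, $\beta_n=1$ at the other traps with $\mu\le t$, and $\beta_n=-1$ at traps with $\mu>t$ and on plain bonds. Set $\psi_n=R_n+L_n^-$ and $u_n=-\frac12(L_n^-+L_n^+)$. Then $u_n=0$ whenever $\beta_n=-1$, and the definition of $R_n$ in Eq.~\eqref{eq:eom} holds exactly. Since $L$ restarts from zero after each reset,
\begin{equation}
|L_n^\pm|\le CD_\Gamma/t,\qquad|\dot L_n^\pm|\le CD_\Gamma/t^2\qquad\text{in group }\Gamma .
\end{equation}

On the rail, the error in Eq.~\eqref{eq:eom} is $m_n\dot L_n^-+(m_n\dot R_n+R_n-R_{n-1})$. By Taylor's theorem this is at most $Cm_nD_\Gamma/t^2$. Its square divided by $m_n$ is its contribution to $\|\dot f-Af\|^2$, and these contributions sum to at most $C\sum_\Gamma D_\Gamma^3/t^4\le C/(tk^6)$.

At a trap, the error is $\mu\dot u_n-(L_n^--L_n^+)$. The first term is present only if $\mu\le t$, and the second only if $\mu>t/2$. The square of the error divided by $\mu$ is therefore at most $CD_\Gamma^2/t^3$. The traps contribute at most $Ck^2\sum_\Gamma D_\Gamma^2/t^3\le C/(tk)$ in total.

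Since $U$ is orthogonal, Duhamel's formula gives $\|f(t)-U(t)f(0)\|\le C\sqrt{t/k}$. Finally, because $u_n\ne0$ only where $\mu\le t$,
\begin{equation}
\|f(\tau)-\sqrt t\,\xi(\tau)\|^2=\sum m_n|L_n^-|^2+\sum\mu u_n^2
\le C\sum_\Gamma\left(\frac{D_\Gamma^3}{t^2}+\frac{k^2D_\Gamma^2}{t}\right)\le\frac{Ct}{k}.
\end{equation}
Dividing by $\sqrt t$ completes the proof.
\end{proof}

\emph{The operator follows the packet.} We now prove (c), using the fact that $O=\sigma^{x}_{i_0}$ or $\sigma^y_{i_0}$ carries a Jordan--Wigner string (compare Ref.~\cite{LM}). It commutes with the Majoranas of spins $i<i_0$ and anticommutes with those of spins $i>i_0$.

Choose $F$ supported between $(w-\epsilon/2)/v-1$ and $(w-\epsilon/4)/v-1$, which are both negative. For large $t$, the packet $\xi(0)$ lies to the left of spin $i_0$, and $\xi(t)$ lies inside $I_t$. By (P2) with $k=\lceil3\log_2t\rceil$, the interval $I_t$ also contains a trap $x_*$ of mass $\mu\ge t^3$. This site is almost static:
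\begin{equation}
\|U(t)\delta_{x_*}-\delta_{x_*}\|\le t\|A\delta_{x_*}\|\le\sqrt{2/t}.
\end{equation}
The operator $i\gamma(\xi(0))\gamma_{x_*}$ anticommutes with $O$, so its evolution anticommutes with $O(t)$. By Lemma~\ref{lem:packet}, that evolution is within $o(1)$ in norm of
\begin{equation}
W_t=i\gamma\big(\xi(t)/\|\xi(t)\|\big)\,\gamma_{x_*}.
\end{equation}
The two vectors in $W_t$ are real and orthonormal, so $W_t$ is Hermitian and unitary. The two strings cancel outside $I_t$, so $W_t$ acts only on $I_t$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Chiral butterfly speeds from operator weights and OTOCs}

We now translate the theorem into the two diagnostics of Ref.~\cite{SKH}. Take $O=\sigma^x_{i_0}$ or $\sigma^y_{i_0}$ and expand it in Pauli strings, $O(t)=\sum_{\mathcal S}a_{\mathcal S}(t)\mathcal S$. The numbers $|a_{\mathcal S}|^2$ form a probability distribution. The right and left weights $\rho_r(i,t)$ and $\rho_l(i,t)$ are the distributions of the right and left endpoints of $\mathcal S$.

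Averaging $O(t)$ over conjugation by the unitaries $O'$ on a region removes exactly the strings that touch the region. Their weight is therefore at most $\sup_{O'}\|[O(t),O']\|^2$. By (a) and (b), strings that leave $[-\sqrt t\log^6t,(v+\epsilon)t]$ have vanishing weight. On the other hand, strings that avoid $I_t$ have the same coefficients in $O(t)$ and in $W_tO(t)W_t$. By (c), their weight is at most $\frac14\|O(t)+W_tO(t)W_t\|^2\to0$. Applying this with $w=v$ and with $w$ arbitrarily small gives, for every $\epsilon>0$,
\begin{equation}
\sum_{|i-vt|\le\epsilon t}\rho_r(i,t)\to1,\qquad\sum_{|i|\le\epsilon t}\rho_l(i,t)\to1 .
\label{eq:weights}
\end{equation}

Next consider the infinite-temperature OTOC $\mathcal C^\alpha(i,t)=\frac12\langle|[O(t),\sigma^\alpha_i]|^2\rangle$. Define the velocity-dependent Lyapunov exponent~\cite{KHN}, coarse-grained around the ray $i=wt$, by
\begin{equation}
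\lambda(w)=\lim_{\epsilon\to0}\limsup_{t\to\infty}\frac1t\log\max_{\alpha,\ |i-wt|\le\epsilon t}\mathcal C^\alpha(i,t).
\end{equation}
Parts (a) and (b) give $\lambda(w)<0$ for $w<0$ and for $w>v$. The sum $\sum_\alpha\mathcal C^\alpha(i,t)$ is four times the weight of the strings that touch spin $i$. So $\sum_{i\in I_t}\sum_\alpha\mathcal C^\alpha(i,t)\ge4-o(1)$, and the maximum over $I_t$ is at least $c/t$. Hence
\begin{equation}
\lambda(w)=0\quad\text{if and only if}\quad0\le w\le v.
\end{equation}
The two diagnostics agree: $v_{B,l}=0$ and $v_{B,r}=3/\bar m$.

\section{Limits on chiral spreading}
\label{sec:limits}

The left front above has zero velocity, but our bound still lets it advance by about $\sqrt t$. We first show that this cannot be improved in any free chain, and then ask how much of the bound survives interactions.

\subsection{A square-root lower bound for free fermions}

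In a periodic free chain, complete chirality is impossible. Each band is a continuous periodic function of momentum, so a band with no negative slope is flat. Without periodicity a weaker constraint survives. A pulse that moves ballistically clears a region of width $d$ in a time of order $d$, so of order $t/d$ pulses can be sent through it in time $t$. An equal number of modes must cross in the other direction. If they come from within distance $d$, then $t/d\lesssim d$.

To make this precise, let $A$ be any real antisymmetric matrix on a finite chain of Majorana sites, with $U(t)=e^{tA}$. Let $P_x$ project onto the sites $\ge x$. Define the width $d_l(t)$ of the left light cone as the least integer $d\ge1$ such that
\begin{equation}
\|(1-P_{x-d})U(\tau)P_x\|\le t^{-3}\qquad\text{for all $x$ and all }0\le\tau\le t.
\label{eq:dl}
\end{equation}

\begin{theorem}\label{thm:lower}
Let $v_0>0$, $t>4\sqrt{v_0}$ and $\tau=\sqrt{t/v_0}$. Suppose that $\|P_{x+v_0\tau}U(\tau)(1-P_x)\|\ge1/2$ for some site $x$. Then $d_l(t)\ge\frac12\sqrt{v_0t}$.
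\end{theorem}

\begin{proof}
Put $d=d_l(t)$, $\varepsilon=t^{-3}$ and $p=\lfloor\sqrt{v_0t}\rfloor$. Then $p\tau\le t$ and $16p^2\varepsilon<1$. Suppose $2d<\sqrt{v_0t}=v_0\tau$, so that $d\le p/2$. There are unit vectors $f$ on sites $<x$ and $f'$ on sites $\ge x+2d$ with $|\langle f',U(\tau)f\rangle|\ge1/2$. For $0\le k,l<p$, set
\begin{equation}
f_k=U(-k\tau)f,\qquad f'_l=U((p-1-l)\tau)f',\qquad
Z_{lk}=\langle f'_l,U(p\tau)f_k\rangle=\langle f',U((l-k+1)\tau)f\rangle .
\end{equation}
For $l<k$, Eq.~\eqref{eq:dl} gives $|Z_{lk}|=|\langle U((k-l-1)\tau)f',f\rangle|\le\varepsilon$. Let $Z_0$ be the matrix obtained by setting these entries to zero. It is triangular, with $|\det Z_0|\ge2^{-p}$ and $\|Z_0\|\le p$.

Let $P=P_{x+d}$ and $V=U(p\tau)$. Equation~\eqref{eq:dl} and its transpose give $\|(1-P)f'_l\|\le\varepsilon$ and $\|Pf_k\|\le\varepsilon$. So replacing $V$ by $PV(1-P)$ changes each $Z_{lk}$ by at most $2\varepsilon$.

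The two off-diagonal blocks of a finite orthogonal matrix have the same nonzero singular values. Indeed, $V_{12}V_{12}^T=1-V_{11}V_{11}^T$ and $V_{21}^TV_{21}=1-V_{11}^TV_{11}$ have the same spectrum. This is the absence of net flow. By Eq.~\eqref{eq:dl}, the block $(1-P)VP$ is within $\varepsilon$ of $(P_x-P)VP$, which has rank at most $d$. Hence $PV(1-P)$ is also within $\varepsilon$ of a matrix of rank at most $d$.

It follows that $Z_0$ is entrywise within $4\varepsilon$ of a matrix of rank at most $d$. All but $d$ of its singular values are then at most $4p\varepsilon$, and
\begin{equation}
2^{-p}\le|\det Z_0|\le p^d(4p\varepsilon)^{p-d}\le(4p^2\varepsilon)^{p/2}<2^{-p},
\end{equation}
a contradiction.
\end{proof}

The hypothesis says only that some wave packet moves to the right at speed $v_0$. For the Hamiltonian~\eqref{eq:H}, Lemma~\ref{lem:packet} supplies it at large $t$ for any $v_0<2v$, since there are two sites per spin. Summing Eq.~\eqref{eq:Uleft} as before gives the opposite bound, so at large $t$
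\begin{equation}
c\sqrt t\le d_l(t)\le\sqrt t\,\log^6t .
\end{equation}
The left light cone of our model thus has exponent exactly $1/2$, the smallest possible for a free chain with a ballistic right front.

\subsection{Adding interactions}

Let $H_g=H+\sum_lV_l$, where $V_l$ is any Hermitian operator on spins $l$ and $l+1$ with $\|V_l\|\le g$. This includes longitudinal fields and other terms that spoil the free-fermion solution. Write $O_g(t)$ for evolution under $H_g$.

\begin{theorem}\label{thm:stable}
For small $g>0$, and $O,O'$ as in Theorem~\ref{thm:main}(a), $\|[O_g(t),O']\|\le C_ge^{-c_g(d-w_gt)}$, where $w_g\le Cg^{1/8}\log^8(1/g)$.
\end{theorem}

\begin{proof}
We use Eq.~\eqref{eq:family}, with $\Lambda\ge2$ and $\theta\le1$. Since it is uniform in position, we may relabel the spins so that $O$ acts on spins $\ge0$. Let $\varphi(i,t)$ be the supremum of $\|[O_g(t),O']\|$ over $O'$ of norm one on spins $\le i$. Fix such an $O'$, and let $Y_\tau=O'(\tau-t)$ be evolved with $H$. Put $V_\le=\sum_{l\le i}V_l$ and $V_>=\sum_{l>i}V_l$. Then $G=[O_g(\tau),Y_\tau]$ obeys
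\begin{equation}
-i\,\frac{dG}{d\tau}=[H+V_>,G]+[[V_\le,O_g(\tau)],Y_\tau]-[O_g(\tau),[V_>,Y_\tau]].
\end{equation}
The first term preserves the norm. To treat the last, take differences of successive normalized partial traces to write $Y_\tau=\sum_{r\ge0}Y_{\tau,r}$, with $Y_{\tau,r}$ acting on spins $\le i+r$. Equation~\eqref{eq:family} gives $\|Y_{\tau,r}\|\le2\Lambda e^{\eta(t-\tau)-\theta r}$, and at most $r$ terms of $V_>$ fail to commute with $Y_{\tau,r}$. Also $\|G(0)\|\le\Lambda e^{\eta t+\theta i/2}$. Therefore
\begin{equation}
\varphi(i,t)\le\Lambda e^{\eta t+\theta i/2}+\int_0^t\!d\tau\Big[2g\sum_{l\le i}\varphi(l+1,\tau)+4g\Lambda\sum_{r\ge1}re^{\eta(t-\tau)-\theta r}\varphi(i+r+1,\tau)\Big].
\end{equation}
For $\chi(t)=e^{-\eta t}\sup_ie^{-\theta i/2}\varphi(i,t)$, this implies $\chi(t)\le\Lambda+Cg\Lambda\theta^{-2}\int_0^t\chi$. Gr\"onwall's inequality gives the stated bound with $c_g=\theta/2$ and
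\begin{equation}
w_g=2\eta/\theta+Cg\Lambda\theta^{-3}\le C\left(\nu^82^{-\nu}+g\nu^32^{7\nu}\right).
\end{equation}
Now choose $\nu$ with $2^\nu$ within a factor of two of $g^{-1/8}$.
\end{proof}

\section{Discussion}

We have shown that a time-independent Hamiltonian can be completely chiral, with qubits, nearest-neighbor couplings and no anomaly. The range of the interactions therefore places no bound on $v_{B,r}/v_{B,l}$, which answers the question of Ref.~\cite{SKH} for general chains. For free fermions the absence of net information flow does leave a trace: the slow light cone must grow at least as $\sqrt t$, and our model attains this up to logarithms.

The model has limitations. It is aperiodic, as any free example must be, and it contains arbitrarily weak couplings. We chose its parameters to simplify the proofs, and the first nontrivial filter appears only after $2^{17}$ blocks, so the asymptotic regime is far beyond exact diagonalization. The upper bounds hold for all operators, but we proved that the right front carries the full weight only for $\sigma^x$ and $\sigma^y$, and we make no such claim for $\sigma^z$. With interactions, we proved that the left speed stays small, but not that the right front stays ballistic.

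This last point is the natural next question. If $v_{B,r}$ remains of order one as $g\to0$, Theorem~\ref{thm:stable} would give interacting nearest-neighbor chains with an arbitrarily large ratio of speeds. It is also open whether a translation-invariant interacting chain can be completely chiral, and whether interactions allow the slow front to grow more slowly than $\sqrt t$.

\begin{thebibliography}{99}
\bibitem{NVH} A. Nahum, S. Vijay, and J. Haah, Phys. Rev. X \textbf{8}, 021014 (2018).
\bibitem{vK} C. W. von Keyserlingk, T. Rakovszky, F. Pollmann, and S. L. Sondhi, Phys. Rev. X \textbf{8}, 021013 (2018).
\bibitem{KHN} V. Khemani, D. A. Huse, and A. Nahum, Phys. Rev. B \textbf{98}, 144304 (2018).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{SKH} C. Stahl, V. Khemani, and D. A. Huse, \emph{Asymmetric butterfly velocities in Hamiltonian and circuit models}, arXiv:1812.05589.
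\bibitem{Liu} F. Liu, J. R. Garrison, D.-L. Deng, Z.-X. Gong, and A. V. Gorshkov, Phys. Rev. Lett. \textbf{121}, 250404 (2018).
\bibitem{ZK} Y.-L. Zhang and V. Khemani, \emph{Asymmetric butterfly velocities in 2-local Hamiltonians}, SciPost Phys. \textbf{9}, 024 (2020), arXiv:1909.03988.
\bibitem{GNVW} D. Gross, V. Nesme, H. Vogts, and R. F. Werner, Commun. Math. Phys. \textbf{310}, 419 (2012).
\bibitem{Po} H. C. Po, L. Fidkowski, T. Morimoto, A. C. Potter, and A. Vishwanath, Phys. Rev. X \textbf{6}, 041070 (2016).
\bibitem{RWW} D. Ranard, M. Walter, and F. Witteveen, \emph{A converse to Lieb--Robinson bounds in one dimension using index theory}, arXiv:2012.00741.
\bibitem{DWP} D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. \textbf{65}, 88 (1990).
\bibitem{JSS} S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math. Phys. \textbf{233}, 27 (2003).
\bibitem{Ramos} T. Ramos, B. Vermersch, P. Hauke, H. Pichler, and P. Zoller, Phys. Rev. A \textbf{93}, 062104 (2016).
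\bibitem{Mirza} I. M. Mirza, J. G. Hoskins, and J. C. Schotland, \emph{Chirality, band structure and localization in waveguide quantum electrodynamics}, arXiv:1708.00902.
\bibitem{NRH} A. Nahum, J. Ruhman, and D. A. Huse, Phys. Rev. B \textbf{98}, 035118 (2018).
\bibitem{Baldwin} C. L. Baldwin, A. Ehrenberg, A. Y. Guo, and A. V. Gorshkov, \emph{Disordered Lieb--Robinson bounds in one dimension}, arXiv:2208.05509.
\bibitem{HSS} E. Hamza, R. Sims, and G. Stolz, Commun. Math. Phys. \textbf{315}, 215 (2012).
\bibitem{DT} D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. \textbf{20}, 799 (2007).
\bibitem{DLLY} D. Damanik, M. Lemm, M. Lukic, and W. Yessen, Phys. Rev. Lett. \textbf{113}, 127202 (2014).
\bibitem{LM} C.-J. Lin and O. I. Motrunich, Phys. Rev. B \textbf{97}, 144304 (2018).
\end{thebibliography}

\end{document}
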